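\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sss}{\subsubsection}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
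\newcommand{\bU}{\mathbf{U}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\title{Affine pinnings and two-cocycles for depth zero Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a tamely ramified reductive group over a non-archimedean local field, and any cuspidal representation of the reductive quotient of a parahoric subgroup, we compute the two-cocycle in Morris' presentation of the associated Hecke algebra. Its class is a cup product of two homomorphisms. It vanishes for adjoint groups, for simply connected groups, and for split almost simple groups. It does not vanish for all split groups.

As an application, we prove a $p$-adic analogue of the extension theorem of Lusztig and Geck in depth zero, for groups with connected center that split over an unramified extension.
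\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$ with residue field $k=\mathbb{F}_q$. The depth zero complex representations of $G(F)$ are governed by Hecke algebras, which Morris \cite{Mo1} presented by generators and relations. One ingredient of his presentation, a two-cocycle, was left undetermined. In this paper we determine its class for all tamely ramified $G$.

We first recall the history of the problem. The results are stated in Sections \ref{ss:results} and \ref{ss:apps}.

\subsection{Context and motivation}

\sss{Finite groups} Howlett and Lehrer \cite{HL} described the endomorphism algebra of a representation of a finite reductive group induced from a cuspidal one. Their answer involves a two-cocycle, namely the obstruction to extending the cuspidal representation to its stabilizer in the normalizer of the Levi subgroup. Lusztig \cite{Lu1} proved that this obstruction vanishes when the center is connected, and Geck \cite{Ge} proved that it always does.

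\sss{$p$-adic groups} Morris' cocycle is the $p$-adic counterpart. It is known to be trivial for unipotent representations of adjoint groups \cite{Lu3}, for the principal series of split groups \cite{Ro}, and for classical groups \cite{MS}. However, the analogue of Geck's theorem is false: Adler, Fintzen, Mishra and Ohara \cite{AFMO3} found a nontrivial cocycle for a ramified quasi-split group. To our knowledge it has remained open whether the cocycle can be nontrivial for a split group or for an adjoint group, and no general formula for it was available.

The question is not confined to depth zero. By \cite{AFMO2}, the Hecke algebra of a Kim--Yu type is a depth zero Hecke algebra for a tame twisted Levi subgroup. Such a subgroup need not be unramified or quasi-split, even when $G$ is split, so we allow all tame groups.

\sss{Affine Hecke categories} Dhillon, Li, Yun and Zhu \cite{DLYZ} met a categorical obstruction of the same kind, a three-cocycle attached to the monodromic affine Hecke category over an algebraically closed field. They trivialized it by means of an affine Whittaker model and the stabilizer of an \emph{affine pinning}. This stabilizer is commutative, and it surjects onto the length zero elements of the Iwahori--Weyl group. Our approach is to carry their idea over to the arithmetic setting, and from characters of an Iwahori subgroup to cuspidal representations of an arbitrary parahoric subgroup.

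\subsection{Statement of results}\label{ss:results}

\sss{} Let $P\subset G(F)$ be a parahoric subgroup, with reductive quotient $\sM=\bM(k)$, and let $\sigma$ be an irreducible cuspidal representation of $\sM$. Morris attaches to it a subgroup $W(\sigma)=R(\sigma)\rtimes C(\sigma)$ of the Iwahori--Weyl group, where $R(\sigma)$ is an affine Weyl group. He proves \cite[Theorem 7.12]{Mo1} that
\begin{equation}\label{e:morris}
\cH(G(F),P,\sigma)\simeq \cH(R(\sigma))\rtimes\CC[C(\sigma),\mu],
\end{equation}
where $\cH(R(\sigma))$ is an Iwahori--Hecke algebra with possibly unequal parameters.

The group $W(\sigma)$ has a natural extension $\sN_\sigma$ by $\sM$, recalled in \S\ref{ss:obstruction}. The obstruction to extending $\sigma$ to $\sN_\sigma$ is a class
\[
\mu_\sigma\in H^2(W(\sigma),\CC^\times).
\]
Up to an inversion that depends on conventions, the class of $\mu$ in \eqref{e:morris} is the restriction of $\mu_\sigma$ to $C(\sigma)$; see \cite[\S\S6--7]{Mo1} and \cite{AFMO1}. We will compute $\mu_\sigma$.

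\sss{} Suppose that $G$ splits over a tamely ramified extension. Let $\bZ$ be the subgroup of a maximal torus of $\bM$ on which all affine roots are trivial. If $G$ splits over an unramified extension, $\bZ$ is the reduction of the center of $G$. The finite group $H^1(k,\bZ)$ acts on $\sM$ by outer automorphisms, and we write $B$ for the stabilizer of $\sigma$.

The formula involves two homomorphisms. The first,
\[
\theta:W(\sigma)\to\Hom(B,\CC^\times),\qquad w\mapsto\theta_w,
\]
records how $w$ twists an extension of $\sigma$ along $B$. The second is the composite
\[
\partial:W(\sigma)\to\Omega^{\Fr}\to H^1(k,\bZ).
\]
Here $\Omega$ is the group of length zero elements, and the last arrow is the obstruction to lifting such an element to a \emph{rational} symmetry of an affine pinning. The pinning must be adapted to $\sigma$ in the sense of \S\ref{sss:adapted}. If $\sigma$ is generic, one may take any pinning for whose Whittaker character $\sigma$ is generic.

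\begin{thm}\label{t:main}
Assume that $G$ splits over a tamely ramified extension. Then $\partial$ takes values in $B$, and $\mu_\sigma$ is represented by the cocycle
\[
(w,w')\mapsto\theta_w(\partial(w')).
\]
In particular, $\mu_\sigma$ is killed by the exponent of $H^1(k,\bZ)$.
\end{thm}

\sss{} The formula gives the following vanishing theorem, with no further hypothesis on the residue characteristic.

\begin{thm}\label{t:vanish}
The class $\mu_\sigma$ is trivial for every pair $(P,\sigma)$ in each of the following cases.
\begin{enumerate}
\item $G$ is adjoint and splits over a tamely ramified extension.
\item $G$ has connected center and splits over an unramified extension.
\item $G$ is semisimple and simply connected.
\item $G$ is split and its adjoint group is simple.
\end{enumerate}
In these cases $\cH(G(F),P,\sigma)\simeq\cH(R(\sigma))\rtimes C(\sigma)$.
\end{thm}

In (1), (2) and (3) the group need not be quasi-split, and in (3) it need not be tame. The simplicity assumption in (4) cannot be dropped.

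\begin{thm}\label{t:example}
Let $q$ be odd, let $\nu$ be the similitude character of $\GSp_4$, and consider the split group
\[
G=\{(g_1,g_2,h)\in\GSp_4\times\GSp_4\times\GL_2:\ \nu(g_1)=\nu(g_2)\det h\}.
\]
There is a pair $(P,\sigma)$ for $G$ such that the cocycle $\mu$ in \eqref{e:morris} is not a coboundary.
\end{thm}

\sss{Related work} For non-singular $\sigma$, Solleveld and Xu \cite{SX} compare the cocycles with their counterparts for Langlands parameters. The recent preprint \cite{EJD} keeps track of the scalars in products of intertwiners, using a finite central extension, as part of a Jordan decomposition for Bruhat--Tits quotients. The use of pinnings to normalize the Jordan decomposition of finite reductive groups goes back to Lusztig and Yun \cite{LY}; see also \cite{Et,AM}. Tits representatives in Iwahori--Weyl groups were studied by Ganapathy and He \cite{GH}.

\sss{} Here is an outline of the proof of Theorem \ref{t:main}. Over $\bar k$, an affine pinning lifts each element of $W(\sigma)$ to an automorphism that preserves a Whittaker datum of $\bM$. If $\sigma$ is generic, the Whittaker line then normalizes the intertwining operators, and the commutativity result of \cite{DLYZ} removes what remains of the cocycle.

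Two difficulties arise that are absent from \cite{DLYZ}. First, the lifts need not be rational. This is the source of $\partial$, and hence of the nontrivial classes. Second, most cuspidal representations are not generic. We replace $\sigma$ by a generic, usually non-cuspidal, representation with the same obstruction classes. This step uses a theorem of Malle and the extension theorems of Cabanes and Sp\"ath.

\subsection{Applications}\label{ss:apps}

\sss{} Let $M$ be a Levi subgroup of a parabolic $F$-subgroup of $G$, and let $\pi$ be an irreducible supercuspidal representation of $M(F)$ of depth zero.

\begin{cor}\label{c:multfree}
If $G$ is as in Theorem \ref{t:vanish}, then the restriction of $\pi$ to the subgroup of $M(F)$ generated by its compact subgroups is multiplicity free.
\end{cor}

\sss{} In case (2) we also obtain the analogue of the theorem of Lusztig and Geck for $\pi$ itself.

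\begin{thm}\label{t:levi}
Suppose that $G$ has connected center and splits over an unramified extension. Then $\pi$ extends to its stabilizer in $N_G(M)(F)$.
\end{thm}

For unitary $\pi$, the commuting algebra of the parabolic induction of $\pi$ is a twisted group algebra of its $R$-group. The twist is the restriction of the obstruction to extending $\pi$ \cite[\S2]{Ar}. By Theorem \ref{t:levi}, there is no twist for these groups in depth zero.

\begin{rem}
Theorem \ref{t:levi} is not a formal consequence of Theorem \ref{t:vanish}, because $W(\sigma)$ need not split over its translation subgroup. We make no claim about $R$-group cocycles in cases (1), (3) and (4); they can be nontrivial for inner forms of $\SL_n$ \cite{ABPS}. Similarly, a type supported on a compact group larger than $P$ has a Hecke algebra of the form $e\,\cH(G(F),P,\sigma)\,e$ for an idempotent $e$, and we do not assert that its own cocycle vanishes.
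\end{rem}

\section{Affine pinnings}

In this section we attach to an affine pinning a system of representatives for the Iwahori--Weyl group, and we introduce the groups to which $\sigma$ will be extended. Our reference for Bruhat--Tits theory is \cite{KP}. Groups over $\bar k$ are identified with their $\bar k$-points.

\subsection{Notation}

\sss{} Let $\breve F$ be the completion of the maximal unramified extension of $F$, with Frobenius $\Fr$. Choose a maximal $\breve F$-split torus of $G$ that is defined over $F$ and contains a maximal $F$-split torus. Let $T$ be its centralizer, $N$ its normalizer, and $\mathcal A$ its apartment in the extended building over $\breve F$. Write $T_0$ for the parahoric subgroup of $T(\breve F)$ and $T_{0+}$ for its pro-unipotent radical. Set
\[
\bT=T_0/T_{0+},\qquad \dot W=N(\breve F)/T_{0+},\qquad \tW=\dot W/\bT.
\]
Fix a $\Fr$-stable alcove, with set of simple affine roots $\Pi$. Then $\tW=\Wa\rtimes\Omega$, compatibly with $\Fr$. The Iwahori--Weyl group of $G$ over $F$ is $\tW^{\Fr}$.

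\sss{} Let $\Phi=\Wa\Pi$. Each $a\in\Phi$ has a root group $\bU_a\simeq\mathbb G_a$ and a coroot $\check a\in X_*(\bT)$. They belong to the reductive quotient at any point where $a$ vanishes. The group $\dot W$ permutes the $\bU_a$. Let $\bZ\subset\bT$ be the subgroup that acts trivially on all of them, so that $H^1(k,\bZ)=\bZ/(\Fr-1)\bZ$.

\subsection{The stabilizer of an affine pinning}

\begin{defn}
An \emph{affine pinning} is a family of isomorphisms $x_a:\mathbb G_a\to\bU_a$, for $a\in\Pi$. It is \emph{rational} if $\Fr(x_a(c))=x_{\Fr a}(c^q)$ for all $a$ and $c$. We write $\dot\Omega\subset\dot W$ for the stabilizer of the set $\{x_a\}_{a\in\Pi}$.
\end{defn}

By Hilbert's Theorem 90, a rational family indexed by a $\Fr$-stable subset of $\Pi$ extends to a rational affine pinning. The following is the result of \cite{DLYZ} on which we rely.

\begin{prop}[{\cite[\S3.6]{DLYZ}}]\label{p:DLYZ}
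If $G$ splits over a tamely ramified extension, then $\dot\Omega$ is commutative, and there is an exact sequence
\[
1\to\bZ\to\dot\Omega\to\Omega\to1.
\]
Moreover, $\bZ$ is the intersection of $\bT$ with the center of the split form of $G$ over $\bar k$.
\end{prop}

\sss{} In \emph{loc.\ cit.} this is proved over $\bar k(\!(t)\!)$. It involves only $\dot W$ and its action on the root groups, and these do not depend on the characteristic of $F$, for the following reason.

Write $G(\breve F)=\mathbb G(E)^{\mu_e}$, where $E/\breve F$ is tame of degree $e$, the group $\mathbb G$ is split, and $\mu_e$ acts through pinned automorphisms. Choose a uniformizer of $E$ whose $e$-th power lies in $\breve F$. It identifies the group $\dot W$ for $\mathbb G_E$ with $X_*(\mathbb T)\rtimes N_{\mathbb G}(\mathbb T)(\bar k)$, where $\mathbb T$ is the pinned maximal torus. It also identifies the affine root lines with those of the loop algebra. Both identifications are $\mu_e$-equivariant. Since $e$ is prime to the residue characteristic, the corresponding objects for $G$ are obtained by taking $\mu_e$-invariants.

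\sss{} From now on, we assume that $G$ is either tame, or semisimple and simply connected. In the latter case $\Omega=1$ and $\dot\Omega=\bZ$, so the commutativity and the exact sequence hold trivially. Nothing else in the proof of Theorem \ref{t:main} uses tameness.

For a rational affine pinning, $\Fr$ acts on $\dot\Omega$, and we have the connecting homomorphism
\begin{equation}\label{e:partial}
\partial:\Omega^{\Fr}\to H^1(k,\bZ),\qquad \omega\mapsto[\dot\omega^{-1}\Fr(\dot\omega)].
\end{equation}
We also write $\partial$ for its composite with $\tW^{\Fr}\to\Omega^{\Fr}$.

\subsection{Tits representatives}

\sss{} Fix a rational affine pinning. For $a\in\Pi$, the map $x_a$ determines a lift $n_a\in\dot W$ of the reflection $s_a$, with $n_a^2=\check a(-1)$. Each braid relation takes place in a reductive quotient of semisimple rank two, so the $n_a$ satisfy the braid relations \cite[9.3.2]{Spr}. Reduced expressions therefore define lifts $\dot v$ of all $v\in\Wa$. The map $v\mapsto\dot v$ is equivariant for $\Fr$ and for conjugation by $\dot\Omega$.

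The group $\dot W$ is generated by $\bT$, the $n_a$ and $\dot\Omega$. Hence $\bZ$ is central in $\dot W$.

For $w,w'\in\tW$, set
\[
I(w)=\{a\in\Phi: a>0,\ w^{-1}a<0\},\qquad I(w,w')=I(w)\cap-wI(w').
\]
Then
\begin{equation}\label{e:inversions}
I(ww')=\big(I(w)\setminus I(w,w')\big)\sqcup\big(wI(w')\setminus-I(w,w')\big).
\end{equation}

\begin{lem}\label{l:tits}
Let $v,v'\in\Wa$.
\begin{enumerate}
\item If $v''=vv'$, then $\dot v\dot v'=\big(\prod_{a\in I(v,v')}\check a(-1)\big)\dot v''$.
\item If $a\in\Pi$ and $va\in\Pi$, then $\dot v$ carries $x_a$ to $x_{va}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows by induction on the length of $v'$ from the braid relations and the identity $n_a^2=\check a(-1)$, as in \cite[Lemma 2.1.A]{LS}.

For (2), we induct on the length of $v$. If $v\ne1$, choose $b\in\Pi$ with $vb<0$. Then $b\neq a$. Write $v=v_1u$, where $u\in\langle s_a,s_b\rangle$ and $v_1$ has minimal length in its coset. Thus $u\ne1$, and $v_1a$ and $v_1b$ are positive.

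It follows that $ua$ is a nonnegative integral combination of $a$ and $b$. Since $v_1(ua)$ is simple, we get $ua\in\{a,b\}$. No nontrivial element of an infinite dihedral group has this property, so $\langle s_a,s_b\rangle$ is finite. Now \cite[9.3.5]{Spr}, applied in the reductive quotient of type $\{a,b\}$, shows that $\dot u$ carries $x_a$ to $x_{ua}$. As $\dot v=\dot v_1\dot u$, the inductive hypothesis for $v_1$ completes the proof.
\end{proof}

\subsection{The obstruction class}\label{ss:obstruction}

\sss{} After conjugation, $P$ is the standard parahoric subgroup attached to a $\Fr$-stable subset $J\subset\Pi$. Its Weyl group $W_J$ is finite, and we write $\Phi_J=W_JJ$. The group $\bM$ has maximal torus $\bT$ and simple roots $J$. Set
\[
W^J=\{w\in\tW^{\Fr}:wJ=J\}.
\]

Let $L\supset T$ be the Levi subgroup of $G_{\breve F}$ whose roots are those in the span of the gradients of $J$. It has a parahoric subgroup $L_J$ with reductive quotient $\bM$, and this subgroup is normalized by the preimage of $W^J$ in $N(\breve F)$. Dividing the product of these two groups by the pro-unipotent radical of $L_J$ gives an extension
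\[
1\to\bM\to\bN\to W^J\to1.
\]
It contains the preimage of $W^J$ in $\dot W$, and $\bZ$ is central in it. By Lang's theorem, $\sN=\bN^{\Fr}$ is an extension of $W^J$ by $\sM$.

\sss{} We use a subscript to denote the stabilizer of the isomorphism class of a representation. For an irreducible representation $\sigma$ of $\sM$, put $W(\sigma)=\sN_\sigma/\sM$.

We say that an operator $Q$ \emph{implements} an automorphism $e$ of $\sM$ on $\sigma$ if $Q\sigma(m)Q^{-1}=\sigma(e(m))$ for all $m\in\sM$. For $n\in\sN_\sigma$, choose $Q(n)$ implementing $\Ad(n)$, in such a way that $Q(1)=1$ and $Q(mn)=\sigma(m)Q(n)$ for $m\in\sM$. If $n$ and $n'$ lie over $w$ and $w'$, then
\[
Q(n)Q(n')=\mu(w,w')Q(nn')
\]
for a two-cocycle $\mu$ on $W(\sigma)$. Its class is $\mu_\sigma$.

\sss{} Since the elements of $\dot\Omega$ need not be rational, we enlarge $\sN$. Write $\mathcal L(g)=g^{-1}\Fr(g)$, and define
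\[
\sN^+=\{g\in\bN:\mathcal L(g)\in\bZ\},\qquad \sM^+=\sN^+\cap\bM.
\]
As $\bZ$ is central, $\mathcal L:\sN^+\to\bZ$ is a homomorphism with kernel $\sN$, and $\sN^+$ acts on $\bM$ by $k$-rational automorphisms. By Lang's theorem, $\mathcal L$ identifies
\[
\sM^+/\sM\simeq\bZ,\qquad \sM^+/\sM\bZ\simeq H^1(k,\bZ).
\]
In particular $\sN^+=\sM^+\sN$, and $\sN^+$ acts trivially on $\sM^+/\sM$. The group $B$ of the introduction is $\sM^+_\sigma/\sM\bZ$.

Finally, consider the subgroup
\[
\sN^\flat=\{g\in\sN^+: [\mathcal L(g)]=\partial(w),\text{ where $w\in W^J$ is the image of $g$}\}.
\]
Its elements are the products $m\dot v\dot\omega$, where $m\in\sM$, the element $\dot\omega\in\dot\Omega$ lies over some $\omega\in\Omega^{\Fr}$, and $v\omega\in W^J$. Note that $\sN^\flat\cap\sM^+=\sM\bZ$. For a subgroup $W'\subset W^J$, we write $\sN^\flat(W')$ for its preimage in $\sN^\flat$.

\section{Cuspidal and generic representations}

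In this section, $\bM$ is any connected reductive group over $k$. We show in Proposition \ref{p:companion} that, for the purposes of extension problems, a cuspidal representation of $\sM=\bM(k)$ can be replaced by a generic one.

\subsection{Recollections}

\sss{} Fix a nontrivial character $\psi_k$ of $k$, and a rational Borel subgroup of $\bM$ with unipotent radical $\bU$. A rational pinning defines a character $\psi(u)=\psi_k(\sum_a u_a)$ of $\sU=\bU(k)$, where the $u_a$ are the coordinates of $u$ along the simple root groups. An irreducible representation is \emph{$\psi$-generic} if it contains $\psi$, and \emph{generic} if this holds for some rational pinning.

Choose a regular embedding $\bM\subset\widetilde\bM$, i.e., a group with connected center and the same derived group. Then $\widetilde\sM=\widetilde\bM(k)$ surjects onto $\bM_{\ad}(k)$, and $\widetilde\sM/\sM$ is abelian of order prime to $q$. We use the following facts.

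\begin{itemize}
\item[(F1)] The character $\psi$ occurs at most once in an irreducible representation of $\sM$ or of $\widetilde\sM$ \cite[Theorem 49]{St}.
\item[(F2)] Irreducible representations of $\widetilde\sM$ restrict to $\sM$ without multiplicity. Equivalently, each irreducible representation of $\sM$ extends to its stabilizer in $\widetilde\sM$ \cite{Lu2}.
\item[(F3)] The Lusztig series of $\widetilde\sM$ are permuted by the rational automorphisms of $\widetilde\bM$, and by twisting with characters of $\widetilde\sM/\sM$. The members of a series have the same central character. Exactly one of them is generic, and it is $\psi$-generic for every $\psi$. See \cite[Chapters 2 and 3]{GM}.
\end{itemize}

\begin{lem}\label{l:diag}
Let $\chi$ be an irreducible representation of $\sM$, and let $g\in\bM_{\ad}(k)$. If $\chi$ and $\chi\circ g$ are both $\psi$-generic, then they are isomorphic.
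\end{lem}

\begin{proof}
They occur in the restriction of one irreducible representation of $\widetilde\sM$. Now apply (F1) to $\widetilde\sM$.
\end{proof}

\sss{} Now let $\bH$ be semisimple, simply connected and $k$-simple, with a rational pinning, and put $\sH=\bH(k)$. We have $\Aut_k(\bH)=\bH_{\ad}(k)\rtimes E$, where $E$ is the group of rational pinned automorphisms. The group $E$ acts on $\sH$ through graph and field automorphisms. It also acts on the regular embedding $\widetilde\bH=\bH\times^{Z(\bH)}\bT_\bH$, where $\bT_\bH$ is the pinned maximal torus. We need two deeper results.

\begin{itemize}
\item[(F4)] Every $\widetilde\sH$-orbit of irreducible representations of $\sH$ contains a member $\sigma$ such that $(\widetilde\sH\rtimes E)_\sigma=\widetilde\sH_\sigma\rtimes E_\sigma$, and such that $\sigma$ extends to $\sH\rtimes E_\sigma$. This is the property $A(\infty)$, established in \cite{CS1,CS2,CS3,Sp}.
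\item[(F5)] Let $\widetilde\sigma$ be an irreducible cuspidal representation of $\widetilde\sH$, and let $\widetilde\chi$ be the generic member of its series. Then the irreducible constituents of $\widetilde\sigma|_\sH$ and of $\widetilde\chi|_\sH$ have the same stabilizer in $\widetilde\sH$.
\end{itemize}

Let us explain (F5). Malle \cite[Theorem 1]{Ma} proves that, for $\sH$ quasi-simple, a cuspidal character has the same stabilizer in $\Aut(\sH)$ as some semisimple character in its Lusztig series. Alvis--Curtis duality commutes with automorphisms and exchanges semisimple and generic characters. This gives (F5) for quasi-simple $\sH$.

Five groups remain. For $\SL_2(2)$ and $\SL_2(3)$ we have $\widetilde\sigma=\widetilde\chi$. For $\mathrm{Sp}_4(2)$ and $G_2(2)$, the group $\widetilde\sH$ acts by inner automorphisms. For $\mathrm{SU}_3(2)$, a series with more than one member is indexed by an element with a repeated eigenvalue. Such a series is fixed by no nontrivial twist, so its members restrict irreducibly.

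\subsection{Simply connected groups}

\sss{} Let $\bH$ be semisimple and simply connected, and set $A=\Aut_k(\bH)$. The next definition is a form of the central isomorphism of character triples of Navarro and Sp\"ath \cite{NS}.

\begin{defn}\label{d:match}
Let $\sigma$ and $\chi$ be irreducible representations of $\sH$. We say that $\chi$ \emph{matches} $\sigma$ if the following two conditions hold.
\begin{enumerate}
\item $A_\sigma\subset A_\chi$, and these groups have the same intersection with $\bH_{\ad}(k)$.
\item There are operators $Q_\sigma(e)$ and $Q_\chi(e)$ implementing each $e\in A_\sigma$ on $\sigma$ and on $\chi$. These two projective representations of $A_\sigma$ have the same factor set, and for every $h\in\sH$ the scalars $Q_\sigma(\Ad h)\sigma(h)^{-1}$ and $Q_\chi(\Ad h)\chi(h)^{-1}$ are equal.
\end{enumerate}
\end{defn}

In particular, $\sigma$ and $\chi$ then have the same central character.

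\begin{lem}\label{l:match}
Every irreducible cuspidal representation $\sigma$ of $\sH$ is matched by a generic one.
\end{lem}

\begin{proof}
In the first three steps we assume that $\bH$ is $k$-simple.

\emph{Step 1.} We choose $\chi$. The assertion is invariant under $A$, so we may assume that $\sigma$ is as in (F4). Let $\widetilde\sigma$ be an irreducible representation of $\widetilde\sH$ containing $\sigma$. It is cuspidal. Let $\widetilde\chi$ be the generic member of its series, and let $\psi$ be the $E$-invariant character of $\sU$ given by the pinning. By (F1) and (F3), the restriction $\widetilde\chi|_\sH$ has exactly one $\psi$-generic constituent. Call it $\chi$.

By (F5), we have $\widetilde\sH_\sigma=\widetilde\sH_\chi$. By (F2), the $\sigma$-isotypic part of $\widetilde\sigma$ and the $\chi$-isotypic part of $\widetilde\chi$ are extensions $\hat\sigma$ and $\hat\chi$ of $\sigma$ and $\chi$ to this group.

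\emph{Step 2.} We consider the action of $E_\sigma$. Let $e\in E_\sigma$. Both $\widetilde\sigma\circ e$ and $\widetilde\sigma$ contain $\sigma$, so $\widetilde\sigma\circ e\simeq\widetilde\sigma\otimes\vartheta_e$ for a character $\vartheta_e$ of $\widetilde\sH/\sH$. By (F3), it follows that
\[
\widetilde\chi\circ e\simeq\widetilde\chi\otimes\vartheta_e
\]
with the same character $\vartheta_e$. So $\chi\circ e$ is a $\psi$-generic constituent of $\widetilde\chi|_\sH$, and hence $\chi\circ e\simeq\chi$. This proves condition (1).

Let $Q_\chi(e)$ be the operator that implements $e$ on $\chi$ and is the identity on the $\psi$-eigenline. Let $Q_\sigma(e)$ be given by the extension in (F4). Both are multiplicative in $e$. Passing to isotypic parts in the two isomorphisms above gives, for $h\in\widetilde\sH_\sigma$,
\begin{align*}
\hat\sigma(e(h))&=\vartheta_e(h)\,Q_\sigma(e)\hat\sigma(h)Q_\sigma(e)^{-1},\\
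\hat\chi(e(h))&=\vartheta_e(h)\,Q_\chi(e)\hat\chi(h)Q_\chi(e)^{-1}.
\end{align*}

\emph{Step 3.} We verify condition (2). By Step 2, the maps $he\mapsto\hat\sigma(h)Q_\sigma(e)$ and $he\mapsto\hat\chi(h)Q_\chi(e)$ are projective representations of $\widetilde\sH_\sigma\rtimes E_\sigma$. Both have the factor set $(he,h'e')\mapsto\vartheta_e(h')^{-1}$, and they extend $\sigma$ and $\chi$.

The kernel of the surjection $\widetilde\sH_\sigma\rtimes E_\sigma\to A_\sigma$ consists of the rational points of the center of $\widetilde\bH$. By (F3), it acts by the same scalars in both. Composing with any set-theoretic section of this surjection therefore gives the required operators.

\emph{Step 4.} In general, write $(\bH,\sigma)=\prod_i(\bH_i,\sigma_i)^{r_i}$, where the $\bH_i$ are $k$-simple and the pairs $(\bH_i,\sigma_i)$ are pairwise non-isomorphic. Then
\[
A_\sigma=\prod_i\Aut_k(\bH_i)_{\sigma_i}\wr S_{r_i}.
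\]
Choose a generic $\chi_i$ matching $\sigma_i$, and set $\chi=\boxtimes_i\chi_i^{\boxtimes r_i}$. Take the tensor products of the operators already constructed, and let each $S_{r_i}$ permute the tensor factors on both sides. The two factor sets are then equal, and the remaining conditions hold factor by factor.
\end{proof}

\subsection{Reductive groups}

\sss{} Return to a general $\bM$. Let $\cN$ be a group containing $\sM$ as a normal subgroup. We call $\cN$ \emph{admissible} if it is given a homomorphism to $\Aut_k(\bM)$ that extends $\Ad$ on $\sM$ and induces the conjugation action of $\cN$ on $\sM$.

\begin{prop}\label{p:companion}
Let $\sigma$ be an irreducible cuspidal representation of $\sM$. There is a generic irreducible representation $\chi$ of $\sM$ with the following properties, for every admissible $\cN$.
\begin{enumerate}
\item $\cN_\sigma\subset\cN_\chi$, with equality if $\cN$ acts through $\bM_{\ad}(k)$.
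\item If $\cN=\cN_\sigma$ and $\chi$ extends to $\cN$, then $\sigma$ extends to $\cN$.
\end{enumerate}
\end{prop}

We call such a $\chi$ a \emph{companion} of $\sigma$. A generic $\sigma$ is its own companion.

\begin{proof}
Let $\bH$ be the simply connected cover of the derived group of $\bM$, and let $K$ be the image of $\sH$ in $\sM$. It contains $\sU$ and is normal in $\cN$. Let $\sigma_0$ be an irreducible constituent of $\sigma|_K$. It is cuspidal, so it is matched by some generic $\chi_0$. The central characters agree, so $\chi_0$ is also a representation of $K$.

Put $\cN_0=\cN_{\sigma_0}$ and $\sM_0=\sM_{\sigma_0}=\sM_{\chi_0}$. Pull back $Q_{\sigma_0}$ and $Q_{\chi_0}$ to $\cN_0$. By Definition \ref{d:match}(2), we can rescale both by the same function so that they extend $\sigma_0$ and $\chi_0$ and have a common factor set $c$ inflated from $\cN_0/K$.

Let $K\subset\cN'\subset\cN_0$ be a subgroup. The $\sigma_0$-isotypic representations of $\cN'$ are those of the form $Q_{\sigma_0}\otimes\rho$, where $\rho$ is a projective representation of $\cN'/K$ with factor set $c^{-1}$. The same holds for $\chi_0$. So we have a correspondence
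\begin{equation}\label{e:corr}
Q_{\sigma_0}\otimes\rho\longleftrightarrow Q_{\chi_0}\otimes\rho.
\end{equation}
It preserves irreducibility, and it commutes with restriction and with conjugation by $\cN_0$. On $\sM_0$ it does not depend on $\cN$.

By Clifford theory, $\sigma$ is induced from its $\sigma_0$-isotypic part $\sigma_1$, which is an irreducible representation of $\sM_0$. Let $\chi_1$ correspond to $\sigma_1$ under \eqref{e:corr}, and let $\chi$ be its induction to $\sM$. Then $\chi$ is irreducible. It is generic because it contains $\chi_0$.

We have
\[
\cN_\sigma=\sM\cdot(\cN_0)_{\sigma_1}=\sM\cdot(\cN_0)_{\chi_1}\subset\cN_\chi.
\]
If $\cN$ acts through $\bM_{\ad}(k)$, then $\cN_0=\cN_{\chi_0}$, so the last inclusion is an equality. This proves (1).

For (2), put $\cN_1=(\cN_0)_{\sigma_1}$, so that $\cN=\sM\cN_1$ and $\cN_1\cap\sM=\sM_0$. The $\chi_0$-isotypic part of an extension of $\chi$ is an extension of $\chi_1$ to $\cN_1$. Under \eqref{e:corr}, it corresponds to an extension of $\sigma_1$. Inducing the latter from $\cN_1$ to $\cN$ gives an extension of $\sigma$.
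\end{proof}

\section{Computation of the cocycle}

We return to the notation of Section 2. We first extend generic representations to the group $\sN^\flat$. We then deduce Theorem \ref{t:main} by comparing $\sN^\flat$ with $\sN$.

\subsection{Generic representations}

\sss{} Fix a rational affine pinning. Its restriction to $J$ is a rational pinning of $\bM$, and so defines a character $\psi$ of $\sU$.

\begin{prop}\label{p:generic}
Let $\chi$ be a $\psi$-generic irreducible representation of $\sM$, not necessarily cuspidal. Then $\chi$ extends to $\sN^\flat(W(\chi))$.
\end{prop}

\begin{proof}
Let $\dot\Omega^+\subset\dot\Omega$ be the preimage of $\Omega^{\Fr}$. Let $D\subset\Wa\rtimes\dot\Omega^+$ be the preimage of $W(\chi)$. For $d=(v,\dot\omega)\in D$, write $\dot d=\dot v\dot\omega\in\sN^\flat$. Every element of $\sN^\flat(W(\chi))$ has the form $m\dot d$ with $m\in\sM$.

\emph{Step 1.} We construct normalized intertwining operators. By Lemma \ref{l:tits}(2), the element $\dot d$ permutes the $x_a$ with $a\in J$. It therefore preserves the pair $(\sU,\psi)$, and $\chi\circ\Ad(\dot d)$ is $\psi$-generic.

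On the other hand, $\dot d=ng$ with $n\in\sN_\chi$ and $g\in\sM^+$, so $\chi\circ\Ad(\dot d)\simeq\chi\circ\Ad(g)$. By Lemma \ref{l:diag}, this representation is isomorphic to $\chi$. By (F1), there is then a unique operator $Q(d)$ that implements $\Ad(\dot d)$ and is the identity on the $\psi$-eigenline.

\emph{Step 2.} We describe how the $\dot d$ multiply. Consider the orbits $o$ of $W_J\rtimes\langle\Fr\rangle$ on $\Phi\setminus\Phi_J$. Each orbit is finite and consists of roots of a single sign. The group $W^J$ permutes the orbits. For $w,w'\in W^J$, the sets $I(w)$ and $I(w,w')$ are disjoint from $\Phi_J$ and are unions of orbits. Set
\[
h_o=\prod_{a\in o}\check a(-1).
\]
The cocharacter $\sum_{a\in o}\check a$ is fixed by $W_J$ and by $\Fr$. So $h_o$ is a rational point of the center of $\bM$. Moreover $h_o^2=1$, $h_{-o}=h_o$ and $w(h_o)=h_{wo}$.

Let $d,d'\in D$ lie over $w,w'$, and put $d''=dd'$. Since $\dot\Omega$ permutes the $n_a$ and preserves positivity of roots, Lemma \ref{l:tits}(1) gives
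\begin{equation}\label{e:mult}
\dot d\,\dot d'=h(w,w')\,\dot d'',\qquad h(w,w')=\prod_{o\subset I(w,w')}h_o.
\end{equation}
As $h(w,w')$ is central in $\bM$, we conclude that $Q(d)Q(d')=Q(d'')$.

\emph{Step 3.} We trivialize the cocycle $h$, by the device of Langlands and Shelstad \cite[\S2]{LS}. Let $z$ be the character by which the rational points of the center of $\bM$ act on $\chi$. It is invariant under $W(\chi)$. Put $r_o=1$ if $z(h_o)=1$, and $r_o=\sqrt{-1}$ if $z(h_o)=-1$. Then $r_{-o}=r_o$, and $r_{wo}=r_o$ for $w\in W(\chi)$. Define
\[
f(w)=\prod_{o\subset I(w)}r_o.
\]
By \eqref{e:inversions}, for $w,w'\in W(\chi)$ we have
\begin{equation}\label{e:f}
f(w)f(w')=z(h(w,w'))\,f(ww').
\end{equation}

\emph{Step 4.} By Proposition \ref{p:DLYZ}, the group $\dot\Omega^+$ is commutative. So the restriction of $z$ to $\bZ^{\Fr}$ extends to a character $\zeta$ of $\dot\Omega^+$. For $m\in\sM$ and $d=(v,\dot\omega)\in D$ lying over $w$, set
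\[
\chi^\flat(m\dot d)=f(w)\,\zeta(\dot\omega)\,\chi(m)\,Q(d).
\]
The pair $(m,d)$ is determined by $m\dot d$ up to an element of $\sM\cap\bZ=\bZ^{\Fr}$, on which $\zeta$ and $z$ agree. So $\chi^\flat$ is well defined. It is multiplicative by \eqref{e:mult} and \eqref{e:f}, and it extends $\chi$.
\end{proof}

\subsection{Cuspidal representations}

\sss{Adapted pinnings}\label{sss:adapted} Let $\sigma$ be an irreducible cuspidal representation of $\sM$. We say that a rational affine pinning is \emph{adapted} to $\sigma$ if some companion of $\sigma$ is $\psi$-generic. Adapted pinnings exist, by Proposition \ref{p:companion} and because rational pinnings of $\bM$ extend to rational affine pinnings. Fix one, and use it to define $\partial$ and $\sN^\flat$.

\begin{prop}\label{p:cusp}
We have $\partial(W(\sigma))\subset B$, and $\sigma$ extends to $\sN^\flat(W(\sigma))$.
\end{prop}

\begin{proof}
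Let $\chi$ be a $\psi$-generic companion of $\sigma$. All subgroups of $\sN^+$ containing $\sM$ are admissible. So Proposition \ref{p:companion}(1) gives $W(\sigma)\subset W(\chi)$ and $\sM^+_\sigma=\sM^+_\chi$.

Let $y\in\sN^\flat$ lie over $w\in W(\sigma)$. Write $y=gn$ with $g\in\sM^+$ and $n\in\sN_\sigma$, so that $[\mathcal L(g)]=\partial(w)$. Both $y$ and $n$ fix $\chi$, the former by Proposition \ref{p:generic}. Hence $g$ fixes $\chi$, and therefore it fixes $\sigma$. This shows that $\partial(w)\in B$ and that $y$ fixes $\sigma$. The extension now exists by Propositions \ref{p:generic} and \ref{p:companion}(2).
\end{proof}

\sss{The homomorphism $\theta$} By Lang's theorem, $\sM^+\subset\widetilde\sM\cdot Z(\widetilde\bM)$ for a regular embedding $\widetilde\bM$. By (F2), $\sigma$ extends to $\widetilde\sM_\sigma$, and hence to $\widetilde\sM_\sigma\cdot Z(\widetilde\bM)$. It therefore has an extension $\hat\sigma$ to $\sM^+_\sigma$.

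Let $y\in\sN^+_\sigma$ lie over $w\in W(\sigma)$. Then $\hat\sigma\circ\Ad(y)$ is another extension of $\sigma$, so
\begin{equation}\label{e:theta}
\hat\sigma\circ\Ad(y)\simeq\hat\sigma\otimes\theta_w
\end{equation}
for a unique character $\theta_w$ of $\sM^+_\sigma/\sM$. This character is trivial on the central subgroup $\bZ$, so it is a character of $B$. It depends only on $w$, because two choices of $y$ differ by an element of $\sM^+_\sigma$. Since $\sN^+$ acts trivially on $\sM^+/\sM$, it is independent of $\hat\sigma$, and $w\mapsto\theta_w$ is a homomorphism.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\sigma^\flat$ be an extension of $\sigma$ to $\sN^\flat(W(\sigma))$. This group meets $\sM^+_\sigma$ in $\sM\bZ$, where $\sigma^\flat$ and $\hat\sigma$ differ by a character of $\sM\bZ/\sM$. That character extends to the abelian group $\sM^+_\sigma/\sM$. After twisting $\hat\sigma$, we may therefore assume that $\sigma^\flat$ and $\hat\sigma$ agree on $\sM\bZ$.

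Let $n\in\sN_\sigma$ lie over $w$. By Proposition \ref{p:cusp}, we can write $n=gy$ with $g\in\sM^+_\sigma$ and $y\in\sN^\flat(W(\sigma))$. Then $[\mathcal L(g)]=\partial(w)^{-1}$. The operator
\[
Q(n)=\hat\sigma(g)\,\sigma^\flat(y)
\]
does not depend on the factorization. It implements $\Ad(n)$, and $Q(mn)=\sigma(m)Q(n)$ for $m\in\sM$.

Let $n'=g'y'$ lie over $w'$. By \eqref{e:theta} and Schur's lemma,
\[
\sigma^\flat(y)\,\hat\sigma(g')\,\sigma^\flat(y)^{-1}=\theta_w(g')^{-1}\,\hat\sigma(yg'y^{-1}).
\]
Since $nn'=(g\cdot yg'y^{-1})(yy')$, we obtain
\[
Q(n)Q(n')=\theta_w(g')^{-1}Q(nn')=\theta_w(\partial(w'))\,Q(nn').\qedhere
\]
\end{proof}

\section{Vanishing and non-vanishing}

In this section we prove Theorems \ref{t:vanish} and \ref{t:example}.

\subsection{Vanishing}

\sss{} The split case rests on the following observation.

\begin{lem}\label{l:split}
If $G$ is split and its adjoint group is simple, then $\partial$ is trivial for every rational affine pinning.
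\end{lem}

\begin{proof}
Choose $a_0\in\Pi$ such that $\Pi\setminus\{a_0\}$ is the set of simple roots at a hyperspecial vertex, and take this vertex as the origin. Let $\varpi$ be a uniformizer of $F$, and let $\omega\in\Omega$. There are a cocharacter $\lambda$ and an element $u$ of the finite Weyl group such that, for every $c\in k^\times$, the element
\[
n_c=\lambda(c\varpi)\,\dot u\in\dot W
\]
is a rational lift of $\omega$.

Let $a\in\Pi\setminus\{a_0\}$. Suppose first that $\omega a\ne a_0$. Then $\omega a$ vanishes at the origin, so $\omega a=ua$ and $\lambda$ is orthogonal to this root. By Lemma \ref{l:tits}(2), $n_c$ carries $x_a$ to $x_{\omega a}$.

There is at most one $a\ne a_0$ with $\omega a=a_0$. If there is one, then $\lambda$ pairs to $\pm1$ with the gradient of $a_0$, because $a_0$ takes the value $1$ at the origin. Varying $c$ then rescales the image of $x_a$ by an arbitrary element of $k^\times$. As the pinning is rational, we may choose $c$ such that $n_c$ carries $x_a$ to $x_{a_0}$.

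By Proposition \ref{p:DLYZ}, there is a lift $\dot\omega\in\dot\Omega$ of $\omega$. The element $\dot\omega^{-1}n_c$ lies in $\bT$ and fixes $x_a$ for all $a\neq a_0$. So it is killed by all the simple roots of $G$, and it lies in $\bZ$. Thus $n_c\in\dot\Omega$, and $\partial(\omega)$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vanish}]
It suffices to see that $\partial$ is trivial. In case (1) we have $\bZ=1$. In case (2) the group $\bZ$ is a torus, so $H^1(k,\bZ)=1$ by Lang's theorem. In case (3) we have $\Omega=1$. Case (4) is Lemma \ref{l:split}. The last assertion follows from \eqref{e:morris}.
\end{proof}

\subsection{A split group with a nontrivial cocycle}

\sss{} The scalar $c$ in Lemma \ref{l:split} depends on the pinning. When $G$ has several simple factors, they may require different values of $c$. Our example comes from this observation, but it can be checked directly.

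\sss{} Let $q$ be odd, and let $\epsilon$ be the quadratic character of $k^\times$. Realize $\GSp_4$ on $F^2\oplus F^2$, with the symplectic form $\det\perp\varpi\det$. Consider the parahoric subgroup stabilizing the lattice $\mathcal O_F^2\oplus\mathcal O_F^2$. Its reductive quotient is
\[
\mathsf L=\{(g,g')\in\GL_2(k)^2:\det g=\det g'\},
\]
and $\nu(g,g')=\det g$. The map $\eta(v,v')=(\varpi v',v)$ is a similitude with $\nu(\eta)=\varpi$. It normalizes this parahoric subgroup, and acts on $\mathsf L$ by exchanging $g$ and $g'$.

\sss{} Choose an irreducible cuspidal representation $\tau$ of $\GL_2(k)$ with $\tau\simeq\tau\otimes(\epsilon\circ\det)$. It corresponds to a character $\xi$ of $\mathbb F_{q^2}^\times$ such that $\xi^{q-1}$ has order two. There is an involution $E$ with
\[
E\tau(g)E^{-1}=\epsilon(\det g)\tau(g).
\]
Its two eigenspaces are non-isomorphic irreducible representations of $\SL_2(k)$.

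The operator $E\otimes E$ commutes with the action of $\mathsf L$ on $\tau\boxtimes\tau$. Let $\sigma_\pm$ be its eigenspace for the eigenvalue $\pm1$. Each $\sigma_\pm$ is a sum of two non-isomorphic irreducible representations of $\SL_2(k)^2$, which $\mathsf L$ exchanges. So $\sigma_\pm$ is irreducible and cuspidal.

Both the flip $S$ of the tensor factors and the operator $E_1=E\otimes1$ preserve $\sigma_\pm$. The first implements $\Ad(\eta)$, and the second intertwines $\sigma_\pm$ with $\sigma_\pm\otimes(\epsilon\circ\nu)$. Moreover,
\begin{equation}\label{e:sign}
SE_1S^{-1}=1\otimes E=\pm E_1\qquad\text{on }\sigma_\pm.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:example}]
Take the parahoric subgroup of $G$ given by the above one in each copy of $\GSp_4$, and by an Iwahori subgroup in $\GL_2$. Then
\[
\sM=\{(l_1,l_2,t_1,t_2)\in\mathsf L\times\mathsf L\times k^\times\times k^\times:\nu(l_1)=\nu(l_2)t_1t_2\}.
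\]
Define $\sigma(l_1,l_2,t_1,t_2)=\epsilon(t_2)\,\sigma_+(l_1)\otimes\sigma_-(l_2)$. This representation is irreducible and cuspidal, since $\sM$ surjects onto $\mathsf L\times\mathsf L$.

Consider the commuting elements
\[
n_1=(\eta,\eta,1),\qquad n_2=\left(1,1,\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right)
\]
of $G(F)$, which define elements of $\sN$. The operator $S\otimes S$ implements $\Ad(n_1)$ on $\sigma$. Conjugation by $n_2$ exchanges $t_1$ and $t_2$, so it multiplies $\sigma$ by
\[
\epsilon(t_1t_2)=\epsilon(\nu(l_1))\,\epsilon(\nu(l_2)).
\]
Thus $E_1\otimes E_1$ implements $\Ad(n_2)$. By \eqref{e:sign}, these two operators anticommute. Hence $\mu_\sigma$ is nontrivial.

Finally, $R(\sigma)$ is generated by the reflections whose parameter is different from $1$. Reflections can come only from the factor $\GL_2$. They have parameter $1$, because $\sigma$ restricts to $\epsilon$ on the corresponding coroot. So $C(\sigma)=W(\sigma)$, and the cocycle in \eqref{e:morris} is not a coboundary.
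\end{proof}

\section{Applications to supercuspidal representations}

In this last section we prove Corollary \ref{c:multfree} and Theorem \ref{t:levi}.

\subsection{Restriction}

\sss{}\label{sss:MP} We recall the description of $\pi$ from \cite{MP,Mo2}. For $J$ as above, let $\cB$ be the set of $\Fr$-fixed points of $\mathcal A$ at which all roots in $J$ vanish. Let $V$ be the vector space of translations of $\cB$. The group $W^J$ acts on $\cB$, and we write $X\subset W^J$ for the subgroup that acts by translations.

After conjugation, we may assume that $M$ is the centralizer of $V$ for some $J$. Then $\cB$ maps to a vertex $x$ of the reduced building of $M$. If $M_{x,0}$ is the parahoric subgroup at $x$ and $M_{x,0+}$ is its pro-$p$ radical, we have
\[
M_{x,0}/M_{x,0+}=\sM,\qquad M(F)_x/M_{x,0}=X,\qquad N_G(M)(F)_x/M_{x,0+}=\sN.
\]
The group $X$ is abelian.

There is an irreducible cuspidal representation $\sigma$ of $\sM$ with the following property. Put $X(\sigma)=X\cap W(\sigma)$, and let $M_{x,\sigma}\subset M(F)_x$ be its preimage. Then $\pi$ is compactly induced from a $\sigma$-isotypic irreducible representation $\tau$ of $M_{x,\sigma}$. The triple $(x,\sigma,\tau)$ is unique up to conjugation by $M(F)$, and the elements of $M(F)$ that intertwine $\sigma$ are exactly those of $M_{x,\sigma}$.

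If $\mu_\sigma$ is trivial, choose an extension $\bar\sigma$ of $\sigma$ to $\sN_\sigma$. Then $\tau=\bar\sigma\otimes t$ for a character $t$ of $X(\sigma)$.

\begin{proof}[Proof of Corollary \ref{c:multfree}]
Let $M^\circ\subset M(F)$ be the kernel of the Kottwitz homomorphism. It is generated by parahoric subgroups, so it suffices to treat the restriction to $M^\circ$.

By Theorem \ref{t:vanish}, the restriction of $\tau$ to $M_{x,\sigma}\cap M^\circ=M_{x,0}$ is $\sigma$. By Mackey's formula, $\pi|_{M^\circ}$ is therefore the direct sum of the conjugates of $\mathrm{ind}_{M_{x,0}}^{M^\circ}\sigma$, indexed by $M(F)/M^\circ M_{x,\sigma}$. These conjugates are irreducible and pairwise non-isomorphic, because only the elements of $M_{x,\sigma}$ intertwine $\sigma$.
\end{proof}

\subsection{Extension to the normalizer}

\sss{} From now on, $G$ has connected center and splits over an unramified extension. We need one more fact about finite groups.

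\begin{lem}\label{l:reducible}
Let $\bM'$ be a connected reductive group over $k$, and let $\bM$ be a Levi factor of a maximal rational parabolic subgroup. Let $\sigma$ be an irreducible cuspidal representation of $\sM$, in the Lusztig series of an element $s$ of the dual group $\bM^*$. If the connected centralizer of $s$ in $\bM'^*$ is not contained in $\bM^*$, then the Harish-Chandra induction of $\sigma$ to $\sM'$ is reducible.
\end{lem}

\begin{proof}
Choose a regular embedding $\widetilde\bM'$ of $\bM'$, with corresponding Levi subgroup $\widetilde\bM$. Let $\widetilde\sigma$ be an irreducible representation of $\widetilde\sM$ containing $\sigma$.

For groups with connected center, the Hecke algebra of a cuspidal representation is that of its unipotent Jordan correspondent in the centralizer of the semisimple parameter. For a cuspidal unipotent representation of a proper Levi subgroup, this algebra is the Hecke algebra of a nontrivial Coxeter group, and its parameters are positive powers of $q$. For both statements, see \cite[Chapter 8]{Lu1} and \cite[Chapters 3 and 4]{GM}. In our situation the Coxeter group has order at most two. So the induction of $\widetilde\sigma$ has two constituents, and the ratio of their dimensions is a positive power of $q$.

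Suppose that the induction of $\sigma$ were irreducible, of dimension $r$. The restriction to $\sM'$ of each of these two constituents would be a sum of conjugates of it. By (F2), their dimensions would be $m_1r$ and $m_2r$, where $m_1$ and $m_2$ divide $[\widetilde\sM':\sM']$. This index is prime to $q$, which is a contradiction.
\end{proof}

\begin{prop}\label{p:splitting}
There is a subgroup $W_0\subset W(\sigma)$ such that $W(\sigma)=X(\sigma)\rtimes W_0$.
\end{prop}

\begin{proof}
\emph{Step 1.} The group $W^J\cap\Wa$ acts faithfully on $\cB$. Indeed, an element acting trivially fixes a point of the facet of type $J$, so it lies in $W_J\cap W^J=1$.

Let $R\subset W(\sigma)\cap\Wa$ be the subgroup generated by the elements that act on $\cB$ as reflections. It is a discrete affine reflection group, and it is normal in $W(\sigma)$. The stabilizer $W_0\subset R$ of a special point maps isomorphically onto the image of $R$ in $\GL(V)$ \cite[V, \S3.10]{Bo}. It remains to show that $R$ and $W(\sigma)$ have the same image in $\GL(V)$.

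\emph{Step 2.} We produce reflections. The geometric Lusztig series of $\sigma$ is a $W_J$-orbit in the dual torus $\bT^*$. Choose $s$ in this orbit, and let $\Phi_s$ be the set of roots $\alpha$ of $G$ with $\check\alpha(s)=1$. We claim that if $\alpha\in\Phi_s$ does not vanish on $V$, then $R$ contains a reflection in a hyperplane parallel to $\ker(\alpha|_V)$.

Choose an affine root with gradient $\alpha$, and a generic point $y$ of the hyperplane of $\cB$ on which it vanishes. Let $\bM'$ be the reductive quotient at $y$. Then $\bM$ is a Levi factor of a maximal rational parabolic subgroup of $\bM'$. The root $\alpha$ shows that the hypothesis of Lemma \ref{l:reducible} holds.

By that lemma and Mackey's formula, some nontrivial element of $N_{\sM'}(\bM)/\sM$ fixes $\sigma$. It is represented by a nontrivial element of $W(\sigma)$ lying in the Weyl group of $\bM'$. This element fixes the hyperplane pointwise, so by Step 1 it acts on $\cB$ as a reflection. This proves the claim.

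\emph{Step 3.} Let $w\in W(\sigma)$. After multiplying $w$ by an element of $R$, we may assume that it preserves an open Weyl chamber of $W_0$ in $V$. As $w$ acts on $V$ with finite order, it fixes a vector $\xi$ in this chamber. By Step 2, every $\alpha\in\Phi_s$ with $\alpha(\xi)=0$ vanishes on $V$.

Since $w$ fixes $\sigma$, it preserves the $W_J$-orbit of $s$. So there is $u\in W_J$ such that the linear part $w_1$ of $uw$ fixes $s$. The group $W_J$ acts trivially on $V$, so $w_1$ acts on $V$ in the same way as $w$.

Because $G$ has connected center, the stabilizer of $s$ in the absolute Weyl group is generated by the reflections in the roots of $\Phi_s$ \cite[Theorem 5.13]{DL}. In this reflection group, the stabilizer of $\xi$ is generated by the reflections in the roots $\alpha\in\Phi_s$ with $\alpha(\xi)=0$. These act trivially on $V$. Hence so does $w$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:levi}]
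By Theorem \ref{t:vanish}(2), we may write $\tau=\bar\sigma\otimes t$ as in \S\ref{sss:MP}. By Proposition \ref{p:splitting}, the stabilizer of $t$ in $W(\sigma)$ is $X(\sigma)\rtimes W_{0,t}$. Extend $t$ to a character $\bar t$ of this group that is trivial on $W_{0,t}$.

Let $\cN\subset N_G(M)(F)_x$ be the preimage of $X(\sigma)\rtimes W_{0,t}$. Then $\cN\cap M(F)=M_{x,\sigma}$, and $\bar\sigma\otimes\bar t$ is an extension of $\tau$ to $\cN$. By the uniqueness of $(x,\sigma,\tau)$ up to conjugacy, the stabilizer of $\pi$ in $N_G(M)(F)$ is $M(F)\cN$. The compact induction of $\bar\sigma\otimes\bar t$ from $\cN$ to $M(F)\cN$ is the required extension of $\pi$.
\end{proof}

\end{document}
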